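# Escaping singular orbits are never obstructed: a Thurston theorem for entire functions of finite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_0$ be a transcendental entire function of finite order with finitely many singular values. We prove that every capture of $f_0$ whose singular values all escape is Thurston equivalent to a unique entire function. There is no condition on the tracts, the speed of escape, or the relative position of the singular orbits. For the maps $p\circ\exp$ we deduce a classification that includes escaping endpoints of rays, and we count the solutions exactly.

## 1. Results

Let $f_0$ be a transcendental entire function with finitely many singular values. A *capture* of $f_0$ is a map $f=c\circ f_0$, where $c$ is a quasiconformal (qc) homeomorphism of $\mathbb C$ equal to the identity outside a compact set. It is *escaping* if every singular value of $f$ tends to $\infty$ under iteration. The union $P$ of the singular orbits is then closed and discrete. A *realization* of $f$ is an entire function $g=\varphi\circ f\circ\psi^{-1}$, where $\varphi,\psi$ are qc and isotopic relative to $P$.

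We write $\simeq$ for isotopy. We write $T(X)$ for the Teichmüller space of qc maps of $\mathbb C$ modulo affine maps and isotopy rel $X$, and $\sigma$ for Thurston's pullback on $T(P)$. Put
$$J_R=\{z:|f^j(z)|\ge R\text{ for all }j\ge0\}.$$

**Previous results.** Let $\mathcal N_d=\{p\circ\exp: p\text{ monic of degree }d\}$.

- Förster, Rempe and Schleicher [FRS] classified all escaping parameters in $\mathcal N_1$, including endpoints of rays.
- Bogdanov [B2, B3] realized in $\mathcal N_d$ all non-overlapping, non-(pre)periodic external addresses $\underline s_i$ with potentials $T_i>t_{\underline s_i}$. He added (pre)periodic addresses in [B4]. Escaping endpoints, whose orbits can be arbitrarily slow, are excluded.
- In [B5] he realized escaping captures of finite-order functions under three assumptions: power decay in an asymptotic area condition on $f_0$, escape at the rate $\log|f^{n+1}(v)|>k|f^n(v)|$, and uniform separation of $\log P$. Variants in [B5] trade speed and growth against the area condition.
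- For finite $P$, van Strien [vS] proved the Levy-cycle criterion for all entire Thurston maps. That theorem does not cover infinite $P$, and we do not use it.

**Theorem A.** *Let $f_0$ have finite order and finitely many singular values, and let $f$ be any escaping capture of $f_0$.*

1. *The map $f$ has a realization $g=\varphi f\psi^{-1}$. One can choose $\varphi\simeq\psi$ rel $P\cup J_R$ for some $R$.*
2. *The realization is unique up to an affine conjugacy respecting the marking of $P$. This holds even if $\varphi\simeq\psi$ is required only rel each finite subset of $P$.*
3. *Every $\sigma$-orbit is bounded in $T(P)$, and converges exponentially fast to $[\varphi]$ in $T(X)$ for every finite $X\subset P$.*

Singular orbits may thus escape arbitrarily slowly, cluster, share rays, or merge. For finite order, this removes all three assumptions of [B5]. We do not treat the infinite-order cases of [B5].

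Now consider $\mathcal N_d$. A *datum* is a pair $(\underline s,T)$ with $\underline s$ an exponentially bounded address and $T\ge t_{\underline s}$. Equality is allowed exactly when the ray has an escaping endpoint, and denotes that endpoint.

Let $\mathcal H$ be a connected component of the space of maps in $\mathcal N_d$ having exactly $m$ singular values, together with an ordering $v_1,\dots,v_m$ of these values. The map $\mathrm{LL}=(v_1,\dots,v_m)$ is a finite covering from $\mathcal H$ onto the ordered configuration space of $m$ points in $\mathbb C$.

**Theorem B.** *Let $(\underline s_i,T_i)$, $1\le i\le m$, be data with pairwise non-overlapping addresses. Then exactly $\deg(\mathrm{LL})$ maps in $\mathcal H$ have the property that each $v_i$ escapes with datum $(\underline s_i,T_i)$. For $m=d$, with $v_1$ the asymptotic value, there are $d^{d-1}$ such maps in $\mathcal N_d$.*

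This contains the existence statements of [B3, B4] and adds all escaping endpoints. It also shows that uniqueness in [B3, Theorem 1.1] must be understood for a fixed capture. Addresses and potentials alone give two non-conjugate maps $e^{2z}+be^z+a$ with $b\neq0$.

**Method.** We measure the distortion of the $n$-th Thurston iterate near infinity by one number $K_n$. Periodicity in logarithmic tracts shows that paths crossing a ray have modulus small compared with $K_n$ (§3). A covering argument then bounds $K_n$ (§4).

Captures and infinite spiders come from Bogdanov's work. Estimating widths of path families is in the spirit of Kahn [Ka], and the covering argument in that of Schramm [Sc]. Section 5 adapts Rempe's holomorphic motion [Re]. Section 6 combines the push-forward argument of [DH, HSS] with a Lasota–Yorke type inequality.

## 2. Set-up

### 2.1. Normalization and known facts

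A compactly supported isotopy of $c$ rel $c^{-1}(P)$ affects none of the assertions. So assume that $c$ is conformal near $c^{-1}(P)$.

Choose distinct $z_0,z_1\in P$ outside a closed disk containing the support of $c$. Let $S$ consist of the singular values of $f$ and the points $z_0,z_1,f(z_0),f(z_1)$. Put
$$S_0=c^{-1}(S),\qquad P_N=\bigcup_{j\le N}f^j(S).$$
Conjugate affinely so that $z_0=0$ and the unit disk $\mathbb D$ is large. In particular it contains $S\cup S_0$ and the support of $c$.

Then $E=f_0\circ\exp$ is a covering over $\mathbb C\setminus S_0$. Fix a logarithmic transform $F$, with $e^F=E$. It maps each component, or *tract*, of $\{|E|>1\}$ conformally onto the right half-plane $\mathbb H$.

A *tail* is a proper injective curve $[0,\infty)\to\mathbb C$ whose forward images are also such curves, and on which the iterates tend uniformly to $\infty$. We use four facts.

- **(F1)** $|F'|\ge \operatorname{Re}F/4\pi$ [EL, Lemma 1].
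- **(F2)** $\operatorname{Re}F(\zeta)\le e^{\tau\max(1,\operatorname{Re}\zeta)}$ for some $\tau\geq1$, by finite order.
- **(F3)** $|\zeta-\omega|\le C_0\max(1,\operatorname{Re}\zeta,\operatorname{Re}\omega)$ for $\zeta,\omega$ in the same tract [RRRS, §5].
- **(F4)** Some iterate of each escaping point is the initial point of a tail in $J_1$. A component of $J_1$ containing a tail is a closed arc to infinity [RRRS, §§4–5].

Fix $A$ such that
$$C_0(y+2e^{\tau y})\le e^{Ay},\qquad 8\pi(A+1)e^{\tau y}\le e^{Ay}\qquad(y\ge1).\tag{2.1}$$
Call a tail *far* if it and all its forward images lie in $\{\log|z|\ge3+e^{2A}\}$.

### 2.2. Tiles and spread

Choose $j_0$ so that each $f^{j_0}(v)$, $v\in S$, starts a far tail. Let $\ell_v$ be a maximal lift of this tail under $f^{j_0}$, starting at $v$; at critical points choose any continuation. Then $\ell_v$ tends to $\infty$. Each $f^j(\ell_v)$ is an arc tending to $\infty$ or to an asymptotic value of $f^j$, which lies in $P_{j-1}$. Put
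$$\Sigma_N=\bigcup_{v\in S}\ \bigcup_{j\le N}f^j(\ell_v).$$

Cut these arcs at their finitely many points in $f^{-j_0}(P_{N+j_0})$. By (F4) and uniqueness of lifts, the open pieces are equal or disjoint. So $\Sigma_N$ is a finite graph with finitely many unbounded edges. It contains $P_N$, and is a one-manifold away from $P_N$ and the critical points of $f^{j_0}$. Its components are unbounded, so its complementary domains are simply connected.

A *tile* is the closure of a lift of a complementary domain to the universal cover of $\mathbb C\setminus P_N$. Tiles that meet are adjacent, and the adjacency graph has bounded valence. The *spread* of a path is the diameter, in this graph, of the set of tiles met by a lift. Spread is subadditive, and it increases in steps of one as a path is prolonged.

### 2.3. Representatives of the Thurston orbit

Call $v\in S$ *terminal* if no strict forward image of $v$ lies in $S$. For each terminal $v$ choose a small closed Jordan disk $B_v$, with a topological chart onto $\overline{\mathbb D}$ sending $v$ to $0$. Radii and the subdisks $aB_v$ refer to this chart. We can arrange that:

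- **(i)** the $B_v$ are disjoint, lie in $\mathbb D$, and satisfy $B_v\cap P=\{v\}$;
- **(ii)** each $f^j(\ell_{v'})$ meets $B_v\setminus\{v\}$ in a union of radii;
- **(iii)** $f^j(B_v)\cap B_{v'}=\emptyset$ for $1\le j\le j_0$.

Let $t>1$ be a parameter. Let $\beta$ be $re^{i\theta}\mapsto r^te^{i\theta}$ in each chart, and the identity elsewhere.

Put $\varphi_0=\mathrm{id}$. Given a homeomorphism $\varphi_n$, set $\hat\varphi_n=\varphi_n\beta$ outside the interiors of the $\frac12B_v$. Inside, set
$$\hat\varphi_n=\mathcal R\circ b\circ\Theta .$$
Here $\Theta:\frac12B_v\to\overline{\mathbb D}$ and $\mathcal R:\overline{\mathbb D}\to\varphi_n(2^{-t}B_v)$ are Riemann maps with $\Theta(v)=0$ and $\mathcal R(0)=\varphi_n(v)$. Continuity determines $b$ on the unit circle. Rotate $\mathcal R$ so that $b(1)=1$, and extend $b$ by interpolating arguments. Thus $b$ preserves $|z|$, is the identity on $\frac12\mathbb D$, and changes arguments by less than $2\pi$. Clearly $\hat\varphi_n\simeq\varphi_n$ rel $P$.

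Define an entire function $g_n$ and a homeomorphism $\varphi_{n+1}$ fixing $0,z_1$ by
$$g_n\circ\varphi_{n+1}=\hat\varphi_n\circ f.\tag{2.2}$$
They exist because, inductively, $\hat\varphi_n$ is isotopic rel $P$ to a qc map. Hence $\varphi_n$ represents $\sigma^n[\mathrm{id}]$.

By construction and (2.2), $\hat\varphi_n$ is conformal near each point of $P$ whose orbit contains a terminal point, on a neighborhood independent of $n$ and $t$. In particular, there are fixed open round disks $\Delta_s\subset\mathbb D$, centered at the points $s\in S_0$ and with disjoint closures, on which every $\hat\varphi_n\circ c$ is conformal.

### 2.4. Moduli

*Structure $n$* is the complex structure pulled back by $\varphi_n$, or its lift to the logarithmic plane. For a path family $\Gamma$ put
$$M_n(\Gamma)=\operatorname{mod}(\varphi_n\Gamma),\qquad \hat M_n(\Gamma)=\operatorname{mod}(\hat\varphi_n\Gamma).$$
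Here the modulus is the infimum of the areas of conformal metrics giving all paths length at least $1$.

Besides monotonicity, subadditivity and the series rule, we use the standard inequalities
$$\operatorname{mod}(G\Gamma)\le\operatorname{mod}\Gamma\le k\operatorname{mod}(G\Gamma)\tag{2.3}$$
for holomorphic $G$. The second requires $G$ to be at most $k$-to-one on a Borel set containing the paths.

Let $x\ge100$ be a second parameter. Let $\Gamma_\zeta$ be the family of paths crossing $\{x<|\omega-\zeta|<2x\}$ in the logarithmic plane, and put
$$K_n=\max_{l\le n}\ \sup_{\operatorname{Re}\zeta\ge3x}M_l(\Gamma_\zeta).$$

Until $x$ and $t$ are fixed in Proposition 4.3, constants $C$ are independent of $x,t,n$, and constants $C'$ are independent of $n$. We write $a_n=o(K_n)$ if for every $\varepsilon>0$ there is $C'$ with $a_n\le\varepsilon K_n+C'$ for all $n$.

Paths in a compact set with diameters bounded below have finite modulus in each structure. For such a family, finitely many values of $n$ can therefore be absorbed into $C'$.

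## 3. Rays are hard to cross

**Lemma 3.1.**

(a) *For $a\ge3x$ and $L\in\mathbb N$, paths crossing $\{a<\log|z|<a+2xL\}$ have $M_n\le K_n/L$.*

(b) *Suppose $p\in P$ has no strict forward image in $S$. For every neighborhood $U$ of $p$ and every $\varepsilon>0$ there is a neighborhood $U'$, independent of $t$, such that paths from $U'$ to $\partial U$ have $M_n\le\varepsilon K_n+C'$.*

*Proof.* (a) A path crossing the first band of width $2x$ has a lift containing a path of $\Gamma_a$. Use (2.3) for each band, and then the series rule.

(b) Let $\zeta_k$ be logarithms of $f^k(p)$, forming an $F$-orbit for large $k$. By (F1), the annuli $\{x<|\omega-\zeta_k|<2x\}$ pull back univalently along the orbit to annuli shrinking to $p$. For large $k$ the intermediate images avoid all $B_v$. So the pullback is conformal from structure $n-k$ to structure $n$. Apply the series rule to sufficiently many disjoint such annuli. ∎

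By (b) and the definition of $\beta$, paths crossing $B_v\setminus\frac23B_v$ satisfy
$$\hat M_n\le\varepsilon_tK_n+C',\tag{3.1}$$
where $\varepsilon_t\to0$ as $t\to\infty$ with $x$ fixed.

**Lemma 3.2.** *Let $\alpha$ be a compact subarc of a far tail. Let $Q\subset\{|z|>1\}$ be a closed topological rectangle with midline $\alpha$, meeting the component of $J_1$ through $\alpha$ only in $\alpha$. Then paths in $Q$ joining the two sides parallel to $\alpha$ have $M_n=o(K_n)$.*

*Proof.* Lift $Q$ to the logarithmic plane. The numbers $h_k=\min_\alpha\operatorname{Re}F^k$ tend to $\infty$. Consider only the infinitely many $k$ with $h_k\ge h_{k-1}$, and put $H_k=\{\operatorname{Re}\omega>h_k/2\}$.

*The half-plane $\overline{H_k}$ pulls back along the orbit of $\alpha$ within $\{\operatorname{Re}\omega>2\}$.* Choose $a\in\alpha$ with $\operatorname{Re}F^{k-1}(a)=h_{k-1}$. Given $\omega_k\in\overline{H_k}$, let $\omega_j$ be its successive preimages in the tracts of $F^j(a)$. Put
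$$y_j=\max(1,\operatorname{Re}\omega_j),\qquad d_j=|\omega_j-F^j(a)|.$$
By (F2), $h_{k-1}\le h_k\le2e^{\tau y_{k-1}}$. So (F3) and (2.1) give $d_{k-1}\le e^{Ay_{k-1}}$.

If $d_j\le e^{Ay_j}$, then $3+e^{2A}\le y_j+e^{Ay_j}$. Hence $y_j>2$, and $\omega_{j-1}$ is defined. Integrating (F1) along a hyperbolic geodesic of $\mathbb H$ gives
$$d_{j-1}\le8\pi\log(1+d_j)\le8\pi(A+1)y_j\le8\pi(A+1)e^{\tau y_{j-1}}\le e^{Ay_{j-1}}.$$
This proves the claim by induction.

We obtain a domain $U_k\supset\alpha$ such that $F^k:U_k\to H_k$ is conformal from structure $n$ to structure $n-k$. For large $k$, the component of $\overline{U_k}\cap Q$ containing $\alpha$ misses the two sides parallel to $\alpha$. Otherwise a Hausdorff limit would project to a continuum in $J_1$ joining $\alpha$ to such a side.

Hence each path of our family has a subpath $\gamma$ in $U_k$ whose endpoints lie on $\partial U_k$, on different sides of $\alpha$. Close $F^k\gamma$ by a segment of $\partial H_k$. The resulting loop passes through, or winds around, at least one of the two endpoints $w_1,w_2$ of $F^k\alpha$.

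Uniformize $\varphi_{n-k}(\exp H_k)$ and lift. This gives a conformal map $\Phi$ from $H_k$, with structure $n-k$, onto $\mathbb H$. It extends homeomorphically to the boundary and *commutes with translation by $2\pi i$*. So the endpoints of all the paths $\Phi F^k\gamma$ lie in a boundary interval whose length is bounded independently of $n$. Those of diameter greater than $1$ therefore have modulus at most $C'(k)$.

Each of the others lies within distance $1$ of $\Phi(w_1)$ or $\Phi(w_2)$, because its convex hull contains one of these points. The exponential is injective on each of these two disks. Moreover, $\exp F^k\gamma$ crosses $\{h_k/2<\log|z|<h_k\}$. By (2.3) and Lemma 3.1(a), the total modulus is at most
$$CxK_n/h_k+C'(k).$$
Take $k$ large. ∎

**Lemma 3.3.** *Let $O$ be an open neighborhood of $P_N$. There is $m$, independent of $x,t,r$, such that paths in $\overline{\mathbb D}_r\setminus O$ of spread greater than $m$ have*
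$$\hat M_n\le C(r)\varepsilon_tK_n+o(K_n).$$

*Proof.* We may assume $r\ge1$. Put $V_a=\bigcup_v\bigcup_{1\le j\le j_0}f^{-j}(aB_v)$. By (i) and (iii), the sets $f^{-j}(B_v)$, $0\le j\le j_0$, are pairwise disjoint.

*Step 1. If a compact set $Y$ misses $P_N\cup V_{1/2}$, then paths in $Y$ of spread greater than $2$ have $M_n=o(K_n)$.*

By (iii), an orbit visits $\bigcup B_v$ at most once in $j_0$ steps. So, off $V_{1/2}$, the map $G=(\beta f)^{j_0}$ is holomorphic from structure $n$ to structure $n-j_0$. By (ii), it maps $\Sigma_N$ into far tails.

A point of $\Sigma_N$ that is critical for $G$ or $f^{j_0}$ reaches a terminal point within $j_0$ steps, and so lies in $V_{1/2}$. We can therefore cover $\Sigma_N\cap Y$ by finitely many disjoint arcs of $\Sigma_N\setminus(P_N\cup V_{1/2})$ with endpoints outside $Y$. Thicken them to thin disjoint rectangles whose short sides miss $Y$, and which $G$ maps homeomorphically onto rectangles as in Lemma 3.2.

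Paths crossing one of these rectangles have $M_n=o(K_n)$. A lift of any other path stays in one tile and the rectangles along its edges.

*Step 2. Reduction from $\hat M_n$ to $M_n$.*

Put $\eta_n=\varphi_n^{-1}\hat\varphi_n$, so that $\hat M_n(\Gamma)=M_n(\eta_n\Gamma)$. Given $\varepsilon$, Lemma 3.1(b) provides $\delta$ such that paths crossing $2^{-t}B_v\setminus\delta B_v$ have $M_n\le\varepsilon K_n+C'$. Discard the paths whose $\eta_n$-image contains such a crossing.

Also discard the paths containing a subpath in $\operatorname{int}\frac12B_v$ on which $\arg\Theta$ oscillates by more than $6\pi$. These have bounded $\hat M_n$, because the $b\Theta$-images of those subpaths make a full turn in a fixed round annulus.

For a remaining path $\gamma$, each excursion into $\operatorname{int}\frac12B_v$ has spread at most some $m_1(N,O)$. Outside these disks $\eta_n=\beta$, which preserves tiles. Hence either $\gamma$ lies in one $\operatorname{int}\frac12B_v$, or $\eta_n\gamma$ avoids all $\delta B_v$ and
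$$\operatorname{spread}(\gamma)\le\operatorname{spread}(\eta_n\gamma)+2m_1.$$
It remains to bound $M_n$ for the paths $\eta_n\gamma$ of large spread. Since $B_v\cap V_1=\emptyset$, Step 1 already proves the lemma, with bound $o(K_n)$, for paths contained in $B_v$.

*Step 3. The general case.* Paths $\eta_n\gamma$ avoiding $V_{2/3}$ are covered by Step 1.

A path that meets $V_{2/3}$ and leaves $V_1$ has a subpath mapped by some $f^j$ across $B_v\setminus\frac23B_v$. On $f^{-j}(B_v)$ the map $f^j$ is holomorphic from the structure of $\varphi_n$ to that of $\hat\varphi_{n-j}$. By (2.3) and (3.1), these paths have modulus at most $C(r)\varepsilon_tK_n+C'$.

Every other path lies in a component $W$ of some $f^{-j}(B_v)$. Since $v$ is the only possible singular value of $f^j$ in $B_v$, the set $W$ is simply connected. The set $\Sigma_N\cap V_1$ consists of finitely many lifted radii. So the spread is bounded if $W\cap P_N=\emptyset$.

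Otherwise $W$ is one of finitely many disks containing a single point of $P_N$. Large spread then forces the $f^j$-image to wind many times around $v$, outside a fixed neighborhood of $v$. The last sentence of Step 2 and (2.3) give the bound $o(K_n)$. ∎

## 4. The a priori bound

Take $N=0$. Define the spread of a path in $\mathbb C\setminus S_0$ as that of its $c$-image. Put $\chi_n=\hat\varphi_nc$. Then $f_0$ is holomorphic from structure $n+1$ to the structure of $\chi_n$, and $\chi_n=\varphi_n$ outside $\mathbb D$. Let
$$Y=\mathbb C\setminus\bigcup\tfrac12\Delta_s,\qquad Y(X)=Y\cap\{\log|w|\le X\},$$
and fix $o\in Y\cap\mathbb D$. Take $m$ from Lemma 3.3 with $O=c(\mathbb C\setminus Y)$. Enlarge it so that every point of $Y$ is joined to $o$ by a path of spread at most $m$.

Use the density $\nu(w)=1/(\langle w\rangle\log\langle w\rangle)$, where $\langle w\rangle=\max(|w|,e)$. Put
$$u(\zeta)=1/\big(|E'(\zeta)|\,\nu(E(\zeta))\big).$$
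We record three properties.

**(G1)** *For $X\ge2$, a path of spread at most $m$ with endpoints in $Y(X)$ is homotopic in $\mathbb C\setminus S_0$ to a path in $Y$ of $\nu$-length at most $C\log X$.*

In logarithmic coordinates, each end of $\Sigma_0$ eventually lies in a tract or between two translates of a tract. By (F3), $|\arg w|\le C\log|w|$ on the sectors between these ends. Over $Y$, a tile consists of a compact set and finitely many such sectors. A point of a sector with $\log|w|\le X$ is within lifted $\nu$-distance $C\log X$ of that compact set. Up to deck transformations, there are only finitely many sets of tiles of diameter at most $m$.

**(G2)** *An $E$-lift, starting at $p$, of a path in $Y$ of $\nu$-length $L$ has Euclidean length at most $\min(CL,e^{CL}u(p))$.*

The branches of $E^{-1}$ are univalent on disks of fixed radius about the points of $Y(2)$, and those of $F^{-1}$ are univalent on $\mathbb H$. Their images are disjoint from their $2\pi i$-translates. Koebe's theorems give $u\le C$ and $|d\log u|\le C\nu|dw|$.

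**(G3)** *$E$ is at most $C$-to-one on the set of endpoints of lifts, from one given point, of paths of spread at most $2m+1$. The same holds for $f_0$.*

Indeed, only boundedly many tiles are involved.

Given $x$, let $d_x$ be the maximal multiplicity of $f_0$ on the disk $\{\log|z|\le x^2\}$. Choose $r$ so that $\mathbb D_r$ contains this disk and its image. By Lemma 3.3 we can choose $t=t(x)$ so that paths in $Y\cap\overline{\mathbb D}_r$ of spread greater than $m$ have $\chi_n$-modulus at most
$$\frac{e^{-x}}{2d_x}K_n+C'.\tag{4.1}$$

**Lemma 4.1.** *For large $x$, paths crossing $\{x<\log|z|<x^2\}$ have $M_n\le e^{-x}K_n+C'$.*

*Proof.* Let $n\ge1$ and let $\gamma$ be such a path. If $f_0\gamma$ leaves $Y$, then $\gamma$ has a subpath of definite diameter in some $f_0^{-1}(\Delta_s)$, where $\varphi_n$ is conformal. These paths have modulus at most $C'$.

Paths whose image lies in $Y$ and has spread greater than $m$ have modulus at most $\frac12e^{-x}K_n+C'$, by (4.1) and (2.3).

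Consider a remaining path. Its image starts in $Y(e^{\tau x})$. By (G1) and (G2), $\gamma$ lies in the set described in (G3) for some $p\in f_0^{-1}(o)$ with $\log|p|\le Cx$. Jensen's formula bounds the number of these $p$ by $e^{Cx}$. So $f_0$ is at most $e^{Cx}$-to-one on the union of the remaining paths.

If $f_0\gamma$ ends in $Y(X)$ with $X\ge e^{\tau x}$, then (G1) and (G2) give $x^2-x\le C\log X$. Thus $f_0\gamma$ crosses $\{X_0/2<\log|w|<X_0\}$, where $X_0=e^{x^2/C}$. By Lemma 3.1(a) and (2.3), the remaining paths have modulus at most
$$e^{Cx}K_n/X_0\le\tfrac12e^{-x}K_n.\qquad∎$$

Let $Z=\{\log|w|\le x\}\setminus\bigcup\Delta_s$. For $p\in E^{-1}(o)$, let the *cell* $Q_p$ consist of the points of $E^{-1}(Z)$ reached from $p$ by lifts of paths of spread at most $m$. The cells cover $E^{-1}(Z)$.

**Lemma 4.2.** *There are radii $r_p\le\min(C\log x,x^Cu(p))$ such that $Q_p\subset B(p,r_p)$ and paths from $Q_p$ to $\partial B(p,r_p)$ have*
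$$M_{n+1}\le Ce^{-x}K_n+C'.$$

*Proof.* By (G1) and (G2), we can choose $r_p$ so that $B(p,r_p)$ contains every path from $Q_p$ whose $E$-image lies in $Y(x^2)$ and has spread at most $m$.

A path reaching $\partial B(p,r_p)$ thus has an initial subpath whose image lies in $Y(x^2)$, has spread at most $m+1$, and does one of the following:

- it has spread $m+1$;
- it crosses $\{x<\log|w|<x^2\}$;
- it crosses some $\Delta_s\setminus\frac12\Delta_s$.

The $\chi_n$-moduli of these families are bounded by (4.1), by Lemma 4.1, and by conformality, respectively. Apply (G3) and (2.3). ∎

**Proposition 4.3.** *For large $x$ and $t=t(x)$, $\sup_nK_n<\infty$.*

*Proof.* Fix $n\ge1$ and $\zeta_0$ with $\operatorname{Re}\zeta_0\ge3x$. Let $\Omega$ be the open subset of $B(\zeta_0,2x)$ on which structure $n$ is the standard structure.

Let $\zeta\in B(\zeta_0,2x)$. If the $f_0$-orbit of $e^\zeta$ stays in $\{\log|z|\ge x\}$ up to time $n$, or first leaves it by entering some $\Delta_s$, then $\zeta\in\Omega$ by (2.2). Otherwise there is $j<n$ such that $\operatorname{Re}F^l(\zeta)\ge x$ for $l\le j$ and $F^j(\zeta)$ lies in a cell $Q_p$.

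In that case (F1) shows that the branch $G$ of $F^{-j}$ along this orbit is univalent on $B(p,x/3)$, with $|G'|\le1$ and intermediate images in $\{\operatorname{Re}\omega>x/2\}$. It is conformal from structure $n-j$ to structure $n$.

Enumerate the pairs $(j,G(p))$ so obtained by an index $i$, and put
$$Q^i=G(Q_p),\qquad s_i=2|G'(p)|r_p,\qquad B^i=B(G(p),s_i).$$
For large $x$, Koebe's theorem gives $G(B(p,r_p))\subset B^i$, and $s_i\le x/10$. By Lemma 4.2 there is a metric $\rho_i$ in structure $n$, supported in $B^i$, which gives length at least $1$ to paths from $Q^i$ to $\partial B^i$ and has area at most
$$W=Ce^{-x}K_{n-1}+C'.$$

Fix a small disk $D_o\subset\mathbb D$ about $o$. Its $E$-preimage $D_p$ at $p$ has bounded diameter and area at least $u(p)^2/C$. The sets $G(D_p)$ lie in $B(\zeta_0,3x)$. They are pairwise disjoint: $j+1$ is their first entry time to $\mathbb D$, and for equal $j$ they are different components of the same preimage of $D_o$. Comparing areas gives
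$$\sum_i s_i^2\le x^C.$$

Define, in structure $n$,
$$\rho=\max\Big(\frac2x\mathbf 1_\Omega|d\zeta|,\ \frac{20}x\sup_i s_i\rho_i\Big).$$
We check that $\rho$ gives length at least $1$ to each $\gamma\in\Gamma_{\zeta_0}$. If the distances to $\zeta_0$ attained on $\gamma\cap\Omega$ have measure at least $x/2$, the first term suffices. Otherwise the disks $B^i$ with $Q^i\cap\gamma\ne\emptyset$ cover a set of distances of measure at least $x/2$. The $5r$-covering lemma gives a disjoint subfamily with $\sum10s_i\ge x/2$. Since $\gamma$ leaves each of these disks, the second term suffices.

Therefore $M_n(\Gamma_{\zeta_0})\le16\pi+x^CW$. Fix $x$ so large that this is at most $\frac12K_{n-1}+C'$. By induction, $K_n\le\max(K_0,2C')<\infty$. ∎

From now on $x$ and $t$ are fixed.

**Corollary 4.4.**

(a) *The sequence $[\varphi_n]$ is bounded in each $T(P_N)$.*

(b) *The $\varphi_n$ are uniformly bounded on compact sets.*

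*Proof.* (a) Choose round disks $D_p^-\Subset D_p^+$ about the points $p\in P_N\cup\{\infty\}$, with the $D_p^+$ disjoint, so that paths crossing $D_p^+\setminus D_p^-$ have bounded $\hat M_n$. This is possible by Lemma 3.1 and the conformality noted in §2.3.

With Lemma 3.3 we obtain a number $m'$ and metrics $\rho_n$, conformal for $\hat\varphi_n$ and of bounded area. They give length at least $1$ to these crossing paths, and to all paths outside the $D_p^-$ of spread greater than $m'$.

Let $\gamma$ be an essential simple closed curve in $\mathbb C\setminus P_N$, and let $|\gamma|$ be the hyperbolic length of its geodesic. Cut out the maximal subarcs in $D_p^+$ that meet $D_p^-$. Each is a simple crosscut of a once-punctured disk, so it is homotopic to an arc of $\partial D_p^+$. Cut each remaining arc into pieces of spread $m'+1$ and at most one piece of smaller spread.

Every piece is homotopic to a path of bounded hyperbolic length. Up to one exception, at least half of the pieces have $\rho_n$-length at least $1$. Applying this to $\gamma$ traversed many times gives $\operatorname{length}_{\rho_n}\gamma\ge|\gamma|/C$.

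The extremal lengths of the class of $\gamma$ thus satisfy
$$\operatorname{Ext}_n\gamma\ge|\gamma|^2/C\ge\operatorname{Ext}_0\gamma/C.$$
The last comparison holds on any fixed surface of finite type. Kerckhoff's formula [Ke], $e^{2\operatorname{dist}}=\sup_\gamma\operatorname{Ext}_0\gamma/\operatorname{Ext}_n\gamma$, proves (a).

(b) Given $r$, Lemma 3.1(a) provides $r'$ such that all the annuli $\varphi_n(\{r<|z|<r'\})$ have large modulus. Hence $|\varphi_n|\le|\varphi_n(p)|$ on $\mathbb D_r$, for a fixed $p\in P$ with $|p|>r'$. Apply (a). ∎

## 5. The orbit is bounded in $T(P)$

Let $X$ be closed and discrete with $|X|\ge2$, let $\eta\simeq\mathrm{id}$ rel $X$, and let $a\notin X$. The *track* of $a$ is the homotopy class in $\mathbb C\setminus X$ of its path under the isotopy. Rel $X\cup\{a\}$, the map $\eta$ is isotopic to the map that pushes $a$ along its track.

**Lemma 5.1.** *Let $U\subset U'$ be round disks such that $U$ contains $a$ and two points of $X$, and $\eta(U)\subset U'$. Then the track of $a$ is represented in $U'\setminus X$. In particular, it is determined by the track rel $X\cap U'$.*

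*Proof.* Close the track by a path in $U'\setminus X$. The resulting loop conjugates the nontrivial group $\pi_1(U\setminus X)$ into $\pi_1(U'\setminus X)$. The latter is a free factor of $\pi_1(\mathbb C\setminus X)$, hence malnormal. So the loop belongs to it. ∎

**A holomorphic motion.** Let $\theta_n$ be the Teichmüller map isotopic to $\varphi_nc$ rel $S_0$, and let $\mu_n$ be its Beltrami coefficient. By Corollary 4.4, $\|\mu_n\|_\infty\le k$ for some $k\in(0,1)$.

For $|\lambda|<k^{-1/2}$, let $\theta_{n,\lambda}$ and $\tilde\theta_{n,\lambda}$ fix $0,z_1$ and have coefficients $\lambda\mu_n$ and $\lambda f_0^*\mu_n$. The entire functions
$$g_{n,\lambda}=\theta_{n,\lambda}\,f_0\,\tilde\theta_{n,\lambda}^{-1}$$
depend holomorphically on $\lambda$, with $g_{n,0}=f_0$ and $g_{n,1}=g_n$.

Apply the Schwarz lemma in $\lambda$, with target $\mathbb C\setminus\{0,z_1\}$. It shows that the logarithmic lifts of $\theta_{n,\lambda}^{\pm1}$ and $\tilde\theta_{n,\lambda}$ move points of large real part by at most a constant $D$ in the hyperbolic metric of $\mathbb H$.

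Take $R$ large. By (F1), for $e^\zeta\in J_R$ the branch $\tilde\theta_{n,\lambda}F^{-1}\theta_{n,\lambda}^{-1}$ of $g_{n,\lambda}^{-1}$ maps the hyperbolic $(D+1)$-ball about $F(\zeta)$ into the one about $\zeta$. It contracts by a factor $\frac12$, by the estimate (F1) for $g_{n,\lambda}$.

Using these branches, define $h_{n,\lambda}$ on $J_R$ by
$$h_{0,\lambda}=\mathrm{id},\qquad g_{n,\lambda}\circ h_{n+1,\lambda}=h_{n,\lambda}\circ f_0.\tag{5.1}$$
Put $h_{n,\lambda}=\theta_{n,\lambda}$ on $S_0$. By induction and uniqueness of lifts these maps are injective, so they are holomorphic motions of $S_0\cup J_R$. Słodkowski's theorem [Sl] extends them to holomorphic motions of $\mathbb C$. The dilatation of $h_{n,1}$ is bounded independently of $n$ and $R$.

Lifting the extended motions gives isotopies $\tilde h_{n,\lambda}$ from the identity, fixing $0$ and $z_1$, with $g_{n,\lambda}\tilde h_{n,\lambda}=h_{n,\lambda}f_0$. They agree with $h_{n+1,\lambda}$ on $J_R$.

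**Lemma 5.2.** *For large $R$, $h_{n,1}\simeq\varphi_nc$ rel $S_0\cup P'$ for all $n$, where $P'=P\cap J_R$.*

*Proof.* Put $\eta=h_{n,1}^{-1}\varphi_nc$. By Corollary 4.4(b), we can choose $R$ so that $\eta(\mathbb D)\subset\mathbb D_R$ for all $n$. By construction, $\eta\simeq\mathrm{id}$ rel $S_0$.

Also $\eta\simeq\mathrm{id}$ rel $\{0,z_1\}\cup P'$. For $n=0$ this is clear. For $n\ge1$, lift the isotopy given by the lemma for $n-1$. Rel that set we get
$$\varphi_nc\simeq\varphi_n\simeq\tilde h_{n-1,1}\simeq h_{n,1}.$$

Now add the other points of $S_0$ one at a time. By Lemma 5.1, with $U=\mathbb D$ and $U'=\mathbb D_R$, each track is trivial. ∎

**Proposition 5.3.** *There are $R'\ge R$ and uniformly qc maps $\kappa_n\simeq\mathrm{id}$ rel $S\cup\{|z|\ge R'\}$ such that*
$$\varphi_n\simeq h_{n,1}c^{-1}\kappa_n\quad\text{rel }P.$$
*Consequently every $\sigma$-orbit is bounded in $T(P)$.*

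*Proof.* Start with $X=S\cup P'$ and $\kappa_n=\mathrm{id}$, and add the finitely many points $a\in P\setminus X$ one at a time.

At each stage, $\eta=(h_{n,1}c^{-1}\kappa_n)^{-1}\varphi_n$ satisfies Lemma 5.1 with disks independent of $n$. By Corollary 4.4(a), $\eta$ has a uniformly qc representative rel $(X\cap U')\cup\{a\}$. A uniformly qc map isotopic to the identity moves points of the universal cover a bounded hyperbolic distance (Teichmüller's displacement theorem).

The track is therefore represented by a path of bounded length in $U'$, at a definite distance from $X$. Pushing $a$ along it has bounded dilatation and bounded support. Compose $\kappa_n$ with this push.

The last assertion follows because $\sigma$ does not increase Teichmüller distance. ∎

## 6. Proof of Theorem A

**Lemma 6.1.** *Let $\phi_n$ be $K$-qc maps fixing $0,z_1$ and representing a $\sigma$-orbit. Let $G_n$ be the associated entire maps, so that $G_n\phi_{n+1}=\phi_nf$ on $P$. There is $\vartheta(K)<1$ such that*
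$$\|(G_0\circ\dots\circ G_{n-1})_*q\|_1\le C(K,N)\,\vartheta^n\|q\|_1$$
*for every integrable rational quadratic differential $q$ with finite poles in $\phi_n(P_N)$.*

*Proof.* The $G_n$ lie in a compact family of transcendental entire functions. Let $\operatorname{ht}(b)=\min\{N:b\in P_N\}$, and let $P''=P\cap J_{R_1}$ with $R_1$ large. For $q$ with finite poles in $\phi_n(P)$, put
$$|q|_*=\sum_{b\in P''}2^{\operatorname{ht}(b)}\,|\operatorname{Res}_{\phi_n(b)}q|\;|\phi_n(b)|\log|\phi_n(b)|.$$

Write $G=G_{n-1}$. At a nonsingular value $w$, the residue of $G_*q$ is $\sum_{G(z)=w}\operatorname{Res}_zq/G'(z)$. The estimate (F1) for $G$ gives
$$|G(z)|\log|G(z)|\le8\pi|zG'(z)|$$
when $|G(z)|$ is large. Also $\operatorname{ht}(f(b))\le\operatorname{ht}(b)+1$. The residues at the finitely many points of $\phi_n(P\setminus P'')$ are at most $C\|q\|_1$. Hence, for large $R_1$,
$$|G_*q|_*\le\tfrac12|q|_*+C_1\|q\|_1.\tag{6.1}$$

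We can write $q=\sum_{a\ne0,z_1}(\operatorname{Res}_aq)\,q_a$, where
$$q_a=\frac{a(a-z_1)\,dw^2}{w(w-z_1)(w-a)},\qquad \|q_a\|_1=O(|a|\log|a|)\quad(a\to\infty).$$
Because of the weights $2^{\operatorname{ht}}$, the differentials with $\|q\|_1=1$ and $|q|_*\le4C_1$ form a precompact set in $L^1$, uniformly over all normalized $K$-qc maps $\phi_n$.

On this set, $\|G_*q\|_1\le\vartheta_1$ for some $\vartheta_1<1$. Otherwise we get in the limit a transcendental $G$ and a meromorphic $q$ of norm $1$ whose local push-forwards all have the same argument. Then $q$ is a positive constant multiple of $G^*G_*q$. This has infinite norm, since $G$ has infinite degree, a contradiction.

Take $\varepsilon>0$ with $\vartheta_1+\varepsilon C_1<1$. If $|q|_*\le4C_1\|q\|_1$, the preceding paragraph and (6.1) show that $G_*$ contracts $\|q\|_1+\varepsilon|q|_*$ by a uniform factor. In the opposite case, $|G_*q|_*\le\frac34|q|_*$ and $\|G_*q\|_1\le\|q\|_1$ give the same conclusion. Iterate. ∎

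**Convergence.** Join two points of $T(P)$ by a segment of Beltrami coefficients. By Proposition 5.3, the orbits of its points are uniformly bounded. The tangent vectors of its $n$-th image are pullbacks of bounded Beltrami differentials under $G_0\circ\dots\circ G_{n-1}$. The Teichmüller norm on $T(P_N)$ is dual to $\|\cdot\|_1$. So, by Lemma 6.1, the $n$-th image has length $O(\vartheta^n)$ in $T(P_N)$.

Applied to $[\mathrm{id}]$ and $\sigma[\mathrm{id}]$, this shows that $[\varphi_n]$ converges exponentially in every $T(P_N)$. Every other orbit has the same limit.

A realization as in part 2 gives an orbit that is constant in each $T(P_N)$, and so equals this limit. The class in $T(S)$ determines the normalized entire function. Thus parts 2 and 3 follow once part 1 is proved.

**Existence.** Since $[\varphi_n]$ converges in $T(S)$, the $\mu_n$ converge almost everywhere. So $g_{n,\lambda}$ converges to an entire function $g^\lambda$. Uniform contraction in (5.1) then shows that $h_{n,\lambda}$ converges on $J_R$.

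Pass to a subsequence along which the extended motions converge to $h^\lambda$, their lifts to $\tilde h^\lambda$, and $\kappa_n$ to $\kappa$. Then
$$g^\lambda\tilde h^\lambda=h^\lambda f_0,\qquad \tilde h^\lambda=h^\lambda\text{ on }J_R.$$
Put $g=g^1$ and $\varphi=h^1c^{-1}\kappa$. The map $c^{-1}\kappa c$ is isotopic to the identity rel $S_0\cup\{|z|\ge R'\}$. It therefore has an $f_0$-lift $\tilde\kappa\simeq\mathrm{id}$ rel $J_{R'}\cup\{0,z_1\}$.

With $\psi=\tilde h^1\tilde\kappa$ we have $g\psi=\varphi f$, and
$$\psi\simeq\tilde h^1\simeq h^1\simeq\varphi\quad\text{rel }J_{R'}.$$
Moreover, $[\varphi]=\lim[\varphi_n]$ in every $T(P_{N+1})$. By continuity of the pullback $T(P_{N+1})\to T(P_N)$, we get $\psi\simeq\varphi$ rel every $P_N$.

It remains to combine these isotopies. The isotopy from the identity to $\varphi^{-1}\psi$ rel $J_{R'}$ moves only finitely many points of $P$, along loops in some disk $\mathbb D_{R''}$ with $R''>R'$. By isotopy extension, $\varphi^{-1}\psi$ is isotopic rel $P\cup J_{R''}$ to a map $\xi$ supported in that disk.

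Now $\xi$ is trivial rel $P_N$ for large $N$. The mapping class group of a punctured disk injects into that of a punctured sphere when the complementary disk contains at least two punctures [FM, Theorem 3.18]. Hence $\xi\simeq\mathrm{id}$ rel $P\cup\{|z|\ge R''\}$. This proves Theorem A. ∎

## 7. Proof of Theorem B

We use the following description from [B2, Theorem 2.12]. If a map in $\mathcal N_d$ has no escaping singular value, its escaping set is the disjoint union of its rays and their escaping endpoints. There is one ray for each exponentially bounded address $\underline s$, parametrized by the potentials $T>t_{\underline s}$. Its $j$-th image has asymptotic height $2\pi s_j/d$. The real parts along the orbit of the point of potential $T$ are asymptotic to the orbit of $T$ under $y\mapsto e^{dy}-1$.

Qc maps are Hölder at infinity. So a qc conjugacy on $J_R$ that preserves addresses also preserves potentials and, by continuity, endpoints.

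Any two maps $f_0,g\in\mathcal N_d$ admit such a conjugacy $h$. Indeed, the far inverse branches of $(1-\lambda)f_0+\lambda g$ are contractions of the form $\frac1d\log w+o(1)$. As in §5 they give a holomorphic motion of $J_R$, whose displacement tends to $0$ as $\operatorname{Re}z\to+\infty$. In particular, the set of data does not depend on the map.

Choose $f_0\in\mathcal H$ with all singular values close to one large negative number. They then lie in an attracting basin. Let $L_i$ be the tail of $f_0$ with datum $(\underline s_i,T_i)$, and let $a_i$ be its initial point. Put
$$a=(a_i),\qquad \mathcal L=\bigcup_{i}\bigcup_{j\ge0}f_0^j(L_i).$$
Call $g\in\mathcal H$ a *solution* if each $v_i$ starts a tail $L_i^g$ with datum $(\underline s_i,T_i)$.

No strict forward image of an $L_i^g$ contains a singular value. Non-overlap excludes $v_l$ for $l\ne i$. For $l=i$ the address would be eventually periodic, so $T_i>0$, and potentials strictly increase. Likewise, no $a_i$ lies in $f_0(\mathcal L)$.

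Thus $\mathcal L$ and its analogue for $g$ are locally finite disjoint unions of proper arcs, matched by their data. The map $h$ realizes this matching outside a compact set. Modify $h$ on a compact set to obtain a homeomorphism $\phi$ that conjugates $f_0$ to $g$ on all of $\mathcal L$.

**An invariant.** Call an isotopy from the identity *adapted to $g$* if its final map sends each $L_i$ onto $L_i^g$, and the net change of argument along the path of $z$ tends to $0$ as $z\to\infty$ in $L_i$. The holomorphic motion above, followed by a compactly supported isotopy, gives an adapted isotopy ending at $\phi$.

The path traced by $a$ in configuration space has a homotopy class depending only on $g$. Indeed, the complement of the $L_i$ is a disk. By the Alexander trick, two adapted isotopies therefore differ by a loop in $\mathrm{Homeo}^+(\mathbb C)\simeq S^1$, and this loop has winding number zero.

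Lift the traced path by $\mathrm{LL}$ so that it ends at $g$. Call its initial point $\iota(g)\in\mathrm{LL}^{-1}(a)$. We show that $\iota$ is a bijection.

**Surjectivity.** Given $e\in\mathrm{LL}^{-1}(a)$, join $f_0$ to $e$ in $\mathcal H$. The domain $\mathbb C\setminus f_0(\mathcal L)$ is simply connected and contains both configurations. So the projected path is homotopic to the trace of a smooth isotopy $c_u$ compactly supported in this domain. Then $f_e=c_1f_0$ is an escaping capture that agrees with $f_0$ on $\mathcal L$.

Apply §6 to $f_e$. The maps $g^\lambda$, $0\le\lambda\le1$, are qc equivalent to $f_0$. Hence they have the form $p_\lambda(e^{\alpha_\lambda z})$ with $\deg p_\lambda=d$. Conjugate them affinely and continuously to a path in $\mathcal H$ from $f_0$ to a map $g_e$. Far orbits stay in a far right half-plane along this path, so their addresses are constant. Thus $\varphi$ preserves data on $J_R$.

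Repeatedly lifting the isotopy from $\varphi$ to $\psi$ deforms $\varphi$, rel $P\cup J_R$, to a conjugacy on $f_e^{-j}(J_R)$. For large $j$ this set contains $\mathcal L$, so $g_e$ is a solution.

The formula $\varphi=h^1c_1^{-1}\kappa$ gives an adapted isotopy. Its trace is homotopic to the reversed trace of $c_u$, followed by the projection of the path from $f_0$ to $g_e$. Hence $\iota(g_e)=e$.

**Injectivity.** Suppose $\iota(g)=e$. The isotopy $c_u$, followed by the adapted isotopy ending at $\phi$, is covered by a path from $f_0$ to $g$ in $\mathcal H$. Lifting gives a homeomorphism $\tilde\phi$ with $g\tilde\phi=\phi f_e$.

All maps on this path are asymptotic to $e^{dz}$, and the ends of $\mathcal L$ do not wind. So $\tilde\phi$ preserves their asymptotic heights. Therefore $\tilde\phi=\phi$ near these ends, and on all of $\mathcal L$ by uniqueness of lifts. By the Alexander trick, $\tilde\phi\simeq\phi$ rel every finite subset of $P$. Since $\phi$ is qc near infinity, it is isotopic rel $P$ to a qc map.

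By part 2 of Theorem A, $g$ and $g_e$ are affinely conjugate, respecting the labels. An affine conjugacy within $\mathcal N_d$ is a translation by $2\pi ik/d$, which adds $k$ to every address entry. Hence $k=0$ and $g=g_e$.

**The generic count.** For $m=d$, write
$$p(w)=v_1+d\int_0^w\prod_{i=2}^d(y-b_i)\,dy.$$
The map $(b_i)\mapsto(p(b_i)-v_1)$ of $\mathbb C^{d-1}$ is homogeneous of degree $d$ and vanishes only at the origin. By Bézout's theorem, its topological degree is $d^{d-1}$. ∎
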